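\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,bbm}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Linf}{\LL^\infty(\GG)}
\newcommand{\Lj}{\LL^1(\GG)}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Mcb}{\mathrm{M}^l_{cb}(\A(\GG))}
\newcommand{\Q}{Q^l(\A(\GG))}
\newcommand{\PG}{\mathcal{P}(\GG)}
\newcommand{\Ts}{(\mathrm{T}^*)}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
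\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant means on multipliers]{The invariant mean on completely bounded multipliers of a locally compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L67, Secondary 43A07, 22D55}
\keywords{Locally compact quantum groups, multipliers, invariant means, approximation property}

\begin{abstract}
We prove that the completely bounded left multipliers of an arbitrary locally compact quantum group carry a unique invariant mean. The mean is computed by the random walk of any faithful normal state, and harmonic multipliers are constant. This makes property $\Ts$ of Haagerup--Knudby--De Laat available for quantum groups, where it excludes the approximation property for all non-compact quotients. For unimodular discrete quantum groups we show that $\Ts$ is invariant under monoidal equivalence. We also prove that $\LL^1(\SU_q(2))$ has an approximate identity of central states, which answers a question of Daws--Krajczok--Voigt.
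\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ has the approximation property (AP) of Haagerup and Kraus \cite{HK} if the constant function $\I$ lies in the weak$^*$-closure of the Fourier algebra inside the completely bounded (CB) multipliers. Lafforgue and de la Salle \cite{LdlS} showed that $\mathrm{SL}(3,\mathbb{R})$ does not have AP. Haagerup, Knudby and De Laat \cite{HKdL} isolated the obstruction behind this result. The CB multipliers of every $G$ carry a unique invariant mean, and $G$ is said to have property $\Ts$ if this mean is weak$^*$-continuous. For non-compact $G$ the mean then separates $\I$ from the Fourier algebra. Unlike failure of AP, property $\Ts$ visibly passes to quotients, and it is the main tool in their description of the connected Lie groups with AP.

Daws, Krajczok and Voigt \cite{DKV} developed the theory of AP for locally compact quantum groups, following work of Kraus--Ruan \cite{KR} and Crann \cite{Crann}. In this setting the mean itself has been missing. The classical construction has two steps: CB multipliers are weakly almost periodic, and weakly almost periodic functions have a mean by the Ryll-Nardzewski theorem. The second step needs a group of isometries, which a quantum group does not provide. The closest result we know is due to Das and Daws \cite{DD}, who obtained a mean on coefficients of unitary representations.

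Our main result supplies the mean with no assumption on the quantum group. We write $\PG$ for the set of normal states on $\Linf$, and $a\star\nu$, $\nu\star a$ for the two convolutions of $a\in\Linf$ with $\nu\in\Lj$.

\begin{theorem}\label{thm:main}
Let $\GG$ be a locally compact quantum group. For each $a\in\Mcb$, the closures of
\[
\{a\star\nu\mid\nu\in\PG\}\qquad\text{and}\qquad\{\nu\star a\mid\nu\in\PG\}
\]
in the norm of $\Linf$ contain exactly one scalar each, and it is the same scalar $m_\GG(a)$. The functional $m_\GG$ is the restriction of a state $M$ on $\Linf$ such that
\begin{equation}\label{eq:inv}
M(a\star\nu)=M(a)=M(\nu\star a)\qquad(a\in\Mcb,\ \nu\in\PG).
\end{equation}
Every state which satisfies one of the two identities in \eqref{eq:inv} restricts to $m_\GG$.
\end{theorem}

The proof uses neither weak compactness nor a fixed point theorem. We evaluate the Gilbert-type factorisation of a multiplier \cite{JNR,Daws} on the path space of a quantum random walk, as used in \cite{Izumi}. This gives two inequalities, which bound the influence of the first and of the last step of a long walk. One is Bessel's inequality. The other comes from testing a triangular matrix against the Hilbert matrix, a device which goes back to Kwapie\'n and Pe\l czy\'nski \cite{KP}. The two ends are treated separately because we do not assume that a left multiplier is also a right multiplier.

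We should say what is not achieved here. We do not decide whether the Drinfeld double of $\SU_q(3)$ has AP, nor whether the implications in \cite[Proposition 6.12]{DKV} can be reversed without unimodularity. These are larger questions than the ones we answer. We provide the general obstruction, but no new quantum group without AP.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the facts about multipliers which we need. The two inequalities are proved in Section~\ref{sec:walks}. In Section~\ref{sec:mean} we prove Theorem~\ref{thm:main} and apply it to random walks and to non-unitary representations. Section~\ref{sec:T} treats property $\Ts$. In Section~\ref{sec:discrete} we turn to discrete quantum groups, and answer the question on central multipliers raised after \cite[Definition 4.2]{DKV2}.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{DKV}. Thus $\GG$ is a locally compact quantum group in the sense of \cite{KV}, with Kac--Takesaki operator $\ww\in\Linf\bar\otimes\LL^\infty(\wh\GG)$ and comultiplication $\Delta(x)=\ww^*(\I\otimes x)\ww$. We let $\Delta^{(k)}$ be the iterated comultiplication with values in $\Linf^{\bar\otimes k}$, so that $\Delta^{(1)}=\id$. For $x\in\Linf$ and $\omega,\nu\in\Lj$ the convolutions are determined by
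\[
\la\nu\star x,\omega\ra=\la x\star\omega,\nu\ra=\la x,\omega\star\nu\ra=(\omega\otimes\nu)\Delta(x).
\]
Inner products are linear in the second variable.

The Fourier algebra $\A(\GG)\subseteq\mathrm{C}_0(\GG)$ consists of the slices $(\id\otimes\wh\omega)(\ww^*)$ with $\wh\omega\in\LL^1(\wh\GG)$. An element $a\in\Linf$ lies in $\Mcb$ precisely when there is a normal CB map $\Theta^l(a)$ on $\LL^\infty(\wh\GG)$ with
\begin{equation}\label{eq:mult}
(\id\otimes\Theta^l(a))(\ww^*)=(a\otimes\I)\ww^*,
\end{equation}
and then $\|a\|\le\|a\|_{cb}=\|\Theta^l(a)\|_{cb}$. We shall use the following facts.
\begin{itemize}
\item[(F1)] $\Theta^l(a)$ extends to a normal $\Linf'$-bimodule map $\Phi(a)$ on $\B(\LL^2(\GG))$ with the same CB norm; see \cite{JNR} and \cite[Section 3.3]{DKV}.
\item[(F2)] $\Theta^l(a)(\I)$ is a scalar, and there is $a^\dagger\in\Mcb$ with $\Theta^l(a^\dagger)(x)=\Theta^l(a)(x^*)^*$ for all $x$; see \cite[Lemma 3.2, Proposition 4.9]{DKV}.
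\item[(F3)] If $\omega\in\Lj$ then $a\star\omega\in\Mcb$ and $\|a\star\omega\|_{cb}\le\|a\|_{cb}\|\omega\|$; see \cite[Proposition 4.5]{DKV}.
\item[(F4)] The closure $\Q$ of the image of $\Lj$ in $\Mcb^*$ is a predual of $\Mcb$; see \cite[Section 3.2]{DKV}.
\end{itemize}
We write $\|\cdot\|_Q$ for the norm of $\Q$. By (F4), a bounded net in $\Mcb$ converges weak$^*$ to a multiplier as soon as it does so in $\Linf$. The quantum group $\GG$ has AP if $\I$ is in the weak$^*$-closure of $\A(\GG)$ in $\Mcb$.

A \emph{column} over $\Linf$ is an element of $\Linf\bar\otimes\B(\CC,\mathsf K)$, where $\mathsf K$ is a Hilbert space. The next lemma is the known quantum version of Gilbert's theorem \cite{JNR,Daws}, stated in the form which we need.

\begin{lemma}\label{lem:gilbert}
For $a\in\Mcb$ there are columns $p,q$ with $\|p\|,\|q\|\le\|a\|_{cb}^{1/2}$ such that
\begin{equation}\label{eq:gilbert}
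(\I\otimes q)^*(\Delta\otimes\id)(p)=a\otimes\I,\qquad
(\I\otimes p)^*(\Delta\otimes\id)(q)=a^\dagger\otimes\I,\qquad q^*p\in\CC\I.
\end{equation}
Conversely, if $a\in\Linf$ and columns $p,q$ satisfy the first identity, then $a\in\Mcb$ and $\|a\|_{cb}\le\|p\|\|q\|$.
\end{lemma}

\begin{proof}
For any columns $p,q$, the map $T(x)=q^*(x\otimes\I)p$ on $\B(\LL^2(\GG))$ satisfies
\begin{equation}\label{eq:T}
(\id\otimes T)(\ww^*)\,\ww=(\I\otimes q)^*(\Delta\otimes\id)(p).
\end{equation}
By a theorem of Haagerup (see \cite{BS}), every normal CB $\Linf'$-bimodule map $T$ has this form with $\|p\|,\|q\|\le\|T\|_{cb}^{1/2}$. Taking $T=\Phi(a)$ and using \eqref{eq:mult} gives the first identity. The other two assertions follow from (F2), because $T(x^*)^*=p^*(x\otimes\I)q$ and $T(\I)=q^*p$.

In the converse direction, \eqref{eq:T} gives $(\id\otimes T)(\ww^*)=(a\otimes\I)\ww^*$. Slicing the first leg shows that $T$ preserves $\LL^\infty(\wh\GG)$, and its restriction satisfies \eqref{eq:mult}.
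\end{proof}

\section{Multipliers along random walks}\label{sec:walks}

For $\mu\in\PG$ let $\mathcal D(\mu)$ be the set of hermitian $\omega\in\Lj$ such that
\[
\omega(\I)=0\qquad\text{and}\qquad|\omega(x)|^2\le\mu(x^*x)\quad(x\in\Linf).
\]
If $\nu\in\PG$ and $\nu\le r\mu$, then
\begin{equation}\label{eq:dom}
r^{-1/2}(\nu-\mu)\in\mathcal D(\mu).
\end{equation}
Indeed, with $y=x-\mu(x)\I$ we have $|\nu(x)-\mu(x)|^2=|\nu(y)|^2\le r\mu(y^*y)\le r\mu(x^*x)$.

\begin{proposition}\label{prop:key}
Let $a\in\Mcb$, and let $\mu_k\in\PG$ and $\omega_k\in\mathcal D(\mu_k)$ for $1\le k\le n$. Then
\begin{align}
\sum_{k=1}^{n}\bigl|\la a,\mu_n\star\cdots\star\mu_{k+1}\star\omega_k\ra\bigr|^2&\le\|a\|_{cb}^2,\label{eq:bessel}\\
\Bigl|\sum_{1\le k<l\le n}\frac{\la a,\omega_l\star\mu_{l-1}\star\cdots\star\mu_k\ra}{l-k}\Bigr|&\le\pi n\|a\|_{cb}.\label{eq:hilbert}
\end{align}
\end{proposition}

\begin{proof}
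We may assume $\|a\|_{cb}=1$. Choose any $\mu_0\in\PG$, and let $(\mathsf H_k,\Omega_k)$ be the GNS representation of $\mu_k$. For $k\ge1$ there is $\zeta_k\in\mathsf H_k$ with $\|\zeta_k\|\le1$ and $\omega_k(x)=\la\zeta_k|x\Omega_k\ra$. Since $\omega_k$ is hermitian, also $\omega_k(x)=\la\Omega_k|x\zeta_k\ra$. Since $\omega_k(\I)=0$, we have $\zeta_k\perp\Omega_k$. Put
\[
\mathsf H=\mathsf H_n\otimes\cdots\otimes\mathsf H_0,\qquad\Omega=\Omega_n\otimes\cdots\otimes\Omega_0,
\]
and let $\Omega^{(k)}$ be obtained from $\Omega$ by replacing $\Omega_k$ with $\zeta_k$. For $x\in\Linf$ and $0\le k\le l\le n$, denote by $x_{[l,k]}$ the operator $\Delta^{(l-k+1)}(x)$ acting on the legs $l,\dots,k$ of $\mathsf H$. We use the same notation for columns.

Take $p,q$ from Lemma~\ref{lem:gilbert}, and define contractions $\mathsf H\to\mathsf H\otimes\mathsf K$ by $P_l=p_{[l,0]}$ and $Q_l=q_{[l,0]}$ for $0\le l\le n$. Applying iterated comultiplications to the two legs in \eqref{eq:gilbert}, we obtain
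\begin{equation}\label{eq:kernel}
Q_j^*P_l=\begin{cases}
a_{[l,j+1]},&l>j,\\
\text{a scalar},&l=j,\\
(a^\dagger_{[j,l+1]})^*,&l<j.
\end{cases}
\end{equation}
In particular, $Q_j^*P_l$ acts trivially on leg $l$ whenever $l\le j$.

We first prove \eqref{eq:bessel}. The operator $Q_{k-1}$ does not involve the legs $n,\dots,k$. Hence for $k<k'$ the vector $Q_{k-1}\Omega^{(k)}$ has the tensor factor $\Omega_{k'}$ in leg $k'$, whereas $Q_{k'-1}\Omega^{(k')}$ has the factor $\zeta_{k'}$ there. So the vectors $Q_{k-1}\Omega^{(k)}$ are pairwise orthogonal, and their norms are at most one. By \eqref{eq:kernel},
\[
\la Q_{k-1}\Omega^{(k)}|P_n\Omega\ra=\la\Omega^{(k)}|a_{[n,k]}\Omega\ra=\la a,\mu_n\star\cdots\star\mu_{k+1}\star\omega_k\ra,
\]
and \eqref{eq:bessel} follows from Bessel's inequality.

For \eqref{eq:hilbert} put $v_k=Q_{k-1}\Omega$ and $w_l=P_l\Omega^{(l)}$, where $1\le k,l\le n$. Then \eqref{eq:kernel} and $\zeta_l\perp\Omega_l$ give
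\[
\la v_k|w_l\ra=\begin{cases}\la a,\omega_l\star\mu_{l-1}\star\cdots\star\mu_k\ra,&l>k,\\0,&l<k.\end{cases}
\]
The sum in \eqref{eq:hilbert} therefore equals $\sum_{k\ne l}(l-k)^{-1}\la v_k|w_l\ra$. By Hilbert's inequality, the matrix with off-diagonal entries $(l-k)^{-1}$ and zero diagonal has norm at most $\pi$. The same holds for its tensor product with an identity operator. Hence the modulus of the sum is at most $\pi(\sum_k\|v_k\|^2)^{1/2}(\sum_l\|w_l\|^2)^{1/2}\le\pi n$.
\end{proof}

It follows that Reiter's condition always holds in the norm of $\Q$. For $n\ge2$ and $\mu\in\PG$ set
\[
s_n=\sum_{d=1}^{n-1}\Bigl(\frac1d-\frac1n\Bigr),\qquad
\lambda_n(\mu)=\frac1{s_n}\sum_{d=1}^{n-1}\Bigl(\frac1d-\frac1n\Bigr)\mu^{\star d}\in\PG.
\]
Note that $s_n\ge\log n-1$ and $\sum_{1\le k<l\le n}(l-k)^{-1}=ns_n$.

\begin{corollary}\label{cor:reiter}
Let $\mu,\nu\in\PG$ with $\nu\le r\mu$, and write $\lambda=\lambda_n(\mu)$. Then
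\[
\max\bigl(\|\nu\star\lambda-\lambda\|_Q,\ \|\lambda\star\nu-\lambda\|_Q\bigr)\le\frac{\pi\sqrt r+2}{s_n}.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:key} with $\mu_k=\mu$ and $\omega_k=\omega=r^{-1/2}(\nu-\mu)$ for all $k$. There are $n-d$ pairs with $l-k=d$, so \eqref{eq:hilbert} says that $\|\omega\star\lambda\|_Q\le\pi/s_n$. From \eqref{eq:bessel} and the Cauchy--Schwarz inequality we get $\|\lambda\star\omega\|_Q\le(\sum_dd^{-2})^{1/2}/s_n\le\pi/s_n$. Finally, the weights $1/d-1/n$ decrease with $d$ and are at most one, so $\mu\star\lambda=\lambda\star\mu$ is within $2/s_n$ of $\lambda$ in $\Lj$.
\end{proof}

\section{The invariant mean}\label{sec:mean}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\subseteq\PG$ be finite and non-empty, and let $\mu_F$ be the average of its elements. Each $\nu\in F$ satisfies $\nu\le|F|\mu_F$. By Corollary~\ref{cor:reiter} there is $\lambda_F\in\PG$ such that $\nu\star\lambda_F$ and $\lambda_F\star\nu$ are within $1/|F|$ of $\lambda_F$ in $\Q$ for all $\nu\in F$. Any weak$^*$ cluster point $M$ of the net $(\lambda_F)_F$ in $\Linf^*$ is a state satisfying \eqref{eq:inv}.

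Fix $a\in\Mcb$. Let $x_\nu$ denote either $\nu\star a$ for all $\nu\in\PG$, or $a\star\nu$ for all $\nu\in\PG$. We claim that $M(a)\I$ is in the norm closure of the convex set $\{x_\nu\mid\nu\in\PG\}$. Suppose not. The Hahn--Banach theorem then gives $f\in\Linf^*$ with $\re f(x_\nu-M(a)\I)\ge2$ for all $\nu$. Write $f=\sum_{j=1}^4z_jf_j$ with $z_j\in\CC$ and states $f_j$. As $M(x_\nu)=M(a)$, we have
\[
\re\sum_{j=1}^4z_j(f_j-M)(x_\nu)\ge2\qquad(\nu\in\PG).
\]
Normal states are weak$^*$-dense in the state space of $\Linf$. Hence for each finite $F\subseteq\PG$ we can approximate $M,f_1,\dots,f_4$ by normal states $\nu_0,\nu_1,\dots,\nu_4$ so that $\re\sum_jz_j\la x_\nu,\nu_j-\nu_0\ra\ge1$ for $\nu\in F$. Put
\[
\mu=\frac15\sum_{j=0}^4\nu_j,\qquad\omega^j=\frac{\nu_j-\nu_0}{2\sqrt5},\qquad c_j=2\sqrt5\,z_j.
\]
Since $|\nu_j(x)|^2\le5\mu(x^*x)$, we have $\omega^j\in\mathcal D(\mu)$. Thus there are constants $c_1,\dots,c_4$ with the following property.
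\begin{itemize}
\item[$(*)$] For every finite $F\subseteq\PG$ there exist $\mu\in\PG$ and $\omega^1,\dots,\omega^4\in\mathcal D(\mu)$ such that $\re\sum_jc_j\la x_\nu,\omega^j\ra\ge1$ for all $\nu\in F$.
\end{itemize}
Let $C=\|a\|_{cb}\sum_j|c_j|$ and fix $n\ge2$.

If $x_\nu=\nu\star a$, choose $\mu_l$ and $\omega_l^j$ successively for $l=1,\dots,n$, applying $(*)$ to the set $F=\{\mu_{l-1}\star\cdots\star\mu_k\mid1\le k<l\}$. Then
\[
\re\sum_jc_j\la a,\omega_l^j\star\mu_{l-1}\star\cdots\star\mu_k\ra\ge1\qquad(1\le k<l\le n).
\]
Divide by $l-k$, sum over $k<l$ and use \eqref{eq:hilbert} for each $j$. This gives $ns_n\le\pi nC$, which is false for large $n$.

If $x_\nu=a\star\nu$, choose $\mu_n$ arbitrarily and $\omega_n^j=0$. Then choose $\mu_k$ and $\omega_k^j$ successively for $k=n-1,\dots,1$, applying $(*)$ to $F=\{\mu_n\star\cdots\star\mu_{k+1}\}$. Now
\[
\re\sum_jc_j\la a,\mu_n\star\cdots\star\mu_{k+1}\star\omega_k^j\ra\ge1\qquad(1\le k<n).
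\]
Summing over $k$ and using \eqref{eq:bessel} gives $n-1\le C\sqrt n$, which is again false for large $n$. This proves the claim.

The state $M$ takes the constant value $M(a)$ on both closures, so they contain no other scalar. A state $M'$ satisfying one of the identities in \eqref{eq:inv} takes the constant value $M'(a)$ on one of the closures. Evaluating at $M(a)\I$ gives $M'(a)=M(a)$.
\end{proof}

\subsection{Random walks and representations}

The mean can be computed without any averaging over time.

\begin{corollary}\label{cor:walk}
Let $\mu\in\PG$ be faithful and let $a\in\Mcb$.
\begin{enumerate}
\item $\la a,\mu^{\star n}\ra\to m_\GG(a)$ as $n\to\infty$.
\item If $\mu\star a=a$ or $a\star\mu=a$, then $a\in\CC\I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The states dominated by a multiple of $\mu$ are norm dense in $\PG$, because the GNS representation of $\mu$ is standard and its GNS vector is cyclic for the commutant.

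(1) Given $\varepsilon>0$, Theorem~\ref{thm:main} therefore provides such a state $\nu$ with $\|\nu\star a-m_\GG(a)\I\|<\varepsilon$. Then $|\la a,\mu^{\star n}\star\nu\ra-m_\GG(a)|<\varepsilon$ for all $n\ge1$. By \eqref{eq:dom} and \eqref{eq:bessel}, the sequence $\la a,\mu^{\star n}\star(\nu-\mu)\ra$ is square summable. Hence $\limsup_n|\la a,\mu^{\star n}\ra-m_\GG(a)|\le\varepsilon$.

(2) If $\mu\star a=a$, then $\la a,\nu\star\lambda_n(\mu)\ra=\la a,\nu\ra$ and $\la a,\lambda_n(\mu)\ra=\la a,\mu\ra$. Letting $n\to\infty$ in Corollary~\ref{cor:reiter} gives $\la a,\nu\ra=\la a,\mu\ra$ for a dense set of $\nu\in\PG$, so $a$ is a scalar. The other case is the same with the factors reversed.
\end{proof}

Next we obtain a mean ergodic theorem for representations which need not be unitary.

\begin{corollary}\label{cor:rep}
Let $V\in\Linf\bar\otimes\B(\mathsf K)$ be invertible with $(\Delta\otimes\id)(V)=V_{13}V_{23}$, and put $\pi(\omega)=(\omega\otimes\id)(V)$. The coefficients of $V^*$ lie in $\Mcb$, and
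\[
\|(\id\otimes\omega_{\eta,\xi})(V^*)\|_{cb}\le\|V\|\|V^{-1}\|\|\xi\|\|\eta\|\qquad(\xi,\eta\in\mathsf K).
\]
The weak operator closure of $\pi(\PG)$ contains an idempotent $E$ onto the space of vectors fixed by $\pi(\PG)$, and $E\pi(\nu)=E=\pi(\nu)E$ for all $\nu\in\PG$.
\end{corollary}

\begin{proof}
We have $V_{13}^*=(V_{23}^{-1})^*(\Delta\otimes\id)(V^*)$. So the first assertion follows from Lemma~\ref{lem:gilbert} with $p=V^*(\I\otimes\xi)$ and $q=V^{-1}(\I\otimes\eta)$. States are hermitian, so \eqref{eq:inv} also holds for the coefficients of $V$. Define $E$ by $\la\xi|E\eta\ra=M((\id\otimes\omega_{\xi,\eta})(V))$. Then $E\pi(\nu)=E=\pi(\nu)E$, so the range of $E$ consists of fixed vectors. Since $M$ is a limit of normal states, $E$ is in the weak operator closure of $\pi(\PG)$, and so acts as the identity on fixed vectors.
\end{proof}

\section{Property $\Ts$}\label{sec:T}

We can now extend the definition from \cite{HKdL}.

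\begin{definition}
A locally compact quantum group $\GG$ has \emph{property $\Ts$} if $m_\GG\in\Q$.
\end{definition}

\begin{proposition}\label{prop:equiv}
The following conditions are equivalent:
\begin{enumerate}
\item $\GG$ has property $\Ts$;
\item there is $\Omega\in\Q$ with $\la\I,\Omega\ra=1$ and $\la a\star\nu,\Omega\ra=\la a,\Omega\ra$ for all $a\in\Mcb$ and $\nu\in\PG$.
\end{enumerate}
If $\mu\in\PG$ is faithful, they are also equivalent to:
\begin{enumerate}
\item[(3)] the states $\sigma_n=\frac1n\sum_{k=1}^n\mu^{\star k}$ converge in the norm of $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(1)\Rightarrow(2)$ take $\Omega=m_\GG$. Assume (2). Given $a$, choose $\nu_i\in\PG$ with $a\star\nu_i\to m_\GG(a)\I$ in $\Linf$. By (F3) this sequence is bounded in $\Mcb$, so it converges weak$^*$ there. Hence $\la a,\Omega\ra=m_\GG(a)$, which gives (1).

If (3) holds, the limit is $m_\GG$ by Corollary~\ref{cor:walk}. Conversely, assume (1). By the same corollary $\mu^{\star k}\to m_\GG$ weakly in $\Q$. Given $\varepsilon>0$, Mazur's theorem provides a convex combination $\sigma$ of powers of $\mu$ with $\|\sigma-m_\GG\|_Q<\varepsilon$. By (F3) and invariance, $\|\sigma_n\star\sigma-m_\GG\|_Q<\varepsilon$ for all $n$. Since $\sigma_n\star\sigma-\sigma_n\to0$ in $\Lj$, we obtain (3).
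\end{proof}

We call $\HH$ a \emph{quotient} of $\GG$ if there is an injective normal unital $\star$-homomorphism $\gamma\colon\LL^\infty(\HH)\to\Linf$ which intertwines the comultiplications. Recall that $\GG$ has property (T) if every unitary representation with almost invariant vectors has a non-zero invariant vector.

\begin{theorem}\label{thm:T}
Assume that $\GG$ has property $\Ts$.
\begin{enumerate}
\item $\GG$ has property $(\mathrm T)$ and is unimodular.
\item Every quotient of $\GG$ has property $\Ts$.
\item If $\GG$ is not compact, then $\I$ is not in the weak$^*$-closure of $\Mcb\cap\mathrm C_0(\GG)$.
\end{enumerate}
In particular, no non-compact quotient of $\GG$ has AP.
\end{theorem}

\begin{proof}
(1) Let $U$ be a unitary representation with a net $(\xi_i)$ of almost invariant unit vectors. The multipliers $a_i=(\id\otimes\omega_{\xi_i,\xi_i})(U^*)$ have CB norm at most one and converge weak$^*$ to $\I$. With $E$ as in Corollary~\ref{cor:rep}, we get $\la\xi_i|E\xi_i\ra=\overline{m_\GG(a_i)}\to1$. Thus $E\ne0$, and $U$ has a non-zero invariant vector.

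Let $\delta$ be the modular element. Each $u=\delta^{it}$ is a group-like unitary, so $\|u\|_{cb}\le1$ by Lemma~\ref{lem:gilbert} with $p=q=u$. From $u\star\nu=\nu(u)u$ we see that $m_\GG(u)=0$ unless $u=\I$. Since $m_\GG(\delta^{it})\to1$ as $t\to0$, we conclude that $\delta=\I$.

(2) Applying $\gamma$ to the columns in Lemma~\ref{lem:gilbert} shows that $\gamma$ maps $\mathrm M^l_{cb}(\A(\HH))$ contractively into $\Mcb$. This map is weak$^*$-continuous, because its adjoint sends $\Lj$ into $\LL^1(\HH)$. Every normal state on $\LL^\infty(\HH)$ has the form $\nu\circ\gamma$ with $\nu\in\PG$, and $\gamma(a\star(\nu\circ\gamma))=\gamma(a)\star\nu$. So $m_\GG\circ\gamma$ satisfies condition (2) of Proposition~\ref{prop:equiv} for $\HH$.

(3) If $a\in\mathrm C_0(\GG)$, then $\nu\star a\in\mathrm C_0(\GG)$ for all $\nu\in\PG$. For a multiplier $a\in\mathrm C_0(\GG)$, Theorem~\ref{thm:main} thus gives $m_\GG(a)\I\in\mathrm C_0(\GG)$. This algebra is not unital, so $m_\GG(a)=0$, whereas $m_\GG(\I)=1$.
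\end{proof}

\section{Discrete quantum groups}\label{sec:discrete}

\subsection{Monoidal invariance}

Let $\GG$ be discrete. We say that $\GG$ has \emph{central property $\Ts$} if the restriction of $m_\GG$ to the central multipliers is weak$^*$-continuous.

\begin{theorem}
Central property $\Ts$ depends only on the $\mathrm C^*$-tensor category of representations of $\wh\GG$. Moreover, $\GG$ has property $\Ts$ if and only if it is unimodular and has central property $\Ts$.
\end{theorem}

\begin{proof}
For $\alpha\in\Irr(\wh\GG)$ let $\varphi_\alpha=\Tr(\rho_\alpha\,\cdot\,)/\dim_q(\alpha)$ be the normalised quantum trace on the corresponding block of $\ell^\infty(\GG)$. If $N_{\alpha\beta}^\gamma$ are the fusion multiplicities, then
\[
\varphi_\alpha\star\varphi_\beta=\sum_\gamma N_{\alpha\beta}^\gamma\,\frac{\dim_q(\gamma)}{\dim_q(\alpha)\dim_q(\beta)}\,\varphi_\gamma.
\]
For a finite non-empty set $F\subseteq\Irr(\wh\GG)$ let $\varphi_F$ be the average of the $\varphi_\alpha$ with $\alpha\in F$. Every state supported on the blocks in $F$ is dominated by a multiple of $\varphi_F$, and the finitely supported states are dense in $\PG$. Hence Corollary~\ref{cor:reiter} and the uniqueness in Theorem~\ref{thm:main} give
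\begin{equation}\label{eq:central}
m_\GG(a)=\lim_F\lim_n\la a,\lambda_n(\varphi_F)\ra\qquad(a\in\Mcb),
\end{equation}
with the limits taken along any fixed cofinal ultrafilters.

For central $a$, viewed as a function on $\Irr(\wh\GG)$, the right side of \eqref{eq:central} involves only fusion rules and quantum dimensions. By \cite[Lemma 8.6]{DKV}, the central multipliers are identified, isometrically and weak$^*$-homeomorphically, with the CB multipliers of the representation category in the sense of \cite{PV}. This proves the first assertion.

Property $\Ts$ implies its central version, and it implies unimodularity by Theorem~\ref{thm:T}. Conversely, let $\GG$ be unimodular. Define $A(a)$ to be the central element with value $\varphi_\alpha(a)$ at $\alpha$. The map $A$ is a contraction on $\Mcb$ by the proof of \cite[Proposition 6.8]{DKV}. It is weak$^*$-continuous there, since it is normal on $\ell^\infty(\GG)$. By \eqref{eq:central} we have $m_\GG=m_\GG\circ A$, so central property $\Ts$ implies property $\Ts$.
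\end{proof}

\subsection{Central multipliers in the Fourier algebra}

A discrete quantum group is \emph{centrally strongly amenable} if $\I$ is a pointwise limit of finitely supported central completely positive multipliers. It is asked in \cite[Section 4]{DKV2} whether finite support can be weakened here to membership in the Fourier algebra. We show that it cannot.

\begin{proposition}\label{prop:su2}
Let $0<q<1$. Let $\omega$ be a state on $\mathrm C(\SU_q(2))$ with $\omega(U^k_{i,j})=\theta(k)\delta_{i,j}$ for every spin $k\in\frac12\mathbb Z_+$, and assume that $\theta(k)\to0$. Then $\omega\in\LL^1(\SU_q(2))$.
\end{proposition}

\begin{proof}
We use the standard description of $\SU_q(2)$; see \cite{NT,Wor}. Its von Neumann algebra is $\B(\ell^2)\bar\otimes\LL^\infty(\TT)$, and the scaling group acts by the rotations of $\TT$. The ideal $I$ of $\mathrm C(\SU_q(2))$ generated by the off-diagonal generator $\gamma$ is $\mathcal K(\ell^2)\otimes\mathrm C(\TT)$. The spectrum of $\gamma^*\gamma$ is $\{0\}\cup\{q^{2j}\mid j\ge0\}$, and the Haar state $h$ gives positive mass to each point $q^{2j}$.

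For integer $k$, the zero weight coefficient $U^k_{0,0}$ equals $P_k(\gamma^*\gamma)$ for a polynomial $P_k$. We have $P_k(0)=1$ by applying the counit, and $|P_k|\le1$ on the spectrum. The orthogonality relations give $h((U^k_{0,0})^*U^k_{0,0})=1/\dim_q(k)\to0$, so $P_k(q^{2j})\to0$ for every $j$. By bounded convergence, the spectral measure of $\gamma^*\gamma$ in the state $\omega$ has mass $\lim_k\theta(k)=0$ at the origin.

Consequently $\|\omega|_I\|=1$, and $\omega$ is the unique state extension of $\omega|_I$. The form of $\omega$ shows that it is invariant under the scaling group. So $\omega|_I$ is the tensor product of a state on $\mathcal K(\ell^2)$ with Lebesgue measure. This product extends to a normal state on $\B(\ell^2)\bar\otimes\LL^\infty(\TT)$, which by uniqueness restricts to $\omega$.
\end{proof}

\begin{corollary}
For $0<q<1$, the algebra $\LL^1(\SU_q(2))$ has an approximate identity of central states, although the dual of $\SU_q(2)$ is not centrally strongly amenable.
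\end{corollary}

\begin{proof}
The dual of $\SU_q(2)$ has the central Haagerup property \cite{DFY}. As $\SU_q(2)$ is coamenable, this means that there are states $\omega_i$ as in Proposition~\ref{prop:su2} with $\theta_i\to1$ pointwise. These states are normal by the proposition. They form an approximate identity, because the functionals with finitely supported Fourier transform are dense in $\LL^1(\SU_q(2))$. On the other hand, central strong amenability forces unimodularity \cite{DKV2}, and the dual of $\SU_q(2)$ is not unimodular.
\end{proof}

The analogous question for central AP, raised after \cite[Definition 6.3]{DKV}, is not decided by this example.

\end{document}
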